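\documentclass[11pt]{amsart}
\usepackage[centering,includeheadfoot,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\def\d{\,\mathrm{d}}
\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\V{\mathbb{V}}
\def\E{\mathbb{E}}
\def\K{\mathbb{K}}
\def\M{\mathcal{M}}
\def\G{\mathcal{G}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\centerline{{\Large A Sharp Transition from Trees to Loops in the Continuum Limit}}
\vskip 1mm
\centerline{{\Large of the Network Formation Problem with Fluctuating Sources}}
\vskip 10mm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
We determine when weak, spatially correlated fluctuations of the sources create loops in the global minimizers of the Hu--Cai network energy. The metabolic exponent is any $\gamma\in(0,1)$, the graph is any quasi-uniform mesh of size $h$ in dimension $d\geq2$, and the energy is not regularized. For $\gamma\leq(d-1)/(d+1)$, all minimizers are trees if the fluctuation amplitude is below a threshold independent of $h$. For larger $\gamma$ the threshold has the exact order $h^\beta$, where $\beta=1-d(1-\gamma)/(1+\gamma)$. In that range, an arbitrarily small fixed amplitude produces loops which become dense as $h\to0$ wherever the fluctuation varies in space, and every tree misses the minimal energy by a fixed factor. For Murray's exponent $\gamma=1/2$, weak fluctuations therefore create loops in two dimensions but not in three.
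\vskip 5mm

\noindent{\bf Math. Class. No.:} 92C42; 49Q20; 90C35
\vskip 7mm

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:Intro}

In this paper we decide whether the optimal networks of the model of Hu and Cai \cite{HuCai} contain loops when the sources fluctuate weakly and the graph is refined towards a continuum. We pose the model on an unoriented graph $(\V,\E)$ with vertices in $\Omega:=[0,1]^d$, $d\geq2$. An edge $e=(x,y)$ has length $L_e:=|x-y|$. The graph may be unstructured. For a mesh size $h\in(0,1]$ and a fixed $\Lambda\geq1$ we only require that
\begin{itemize}
\item distinct vertices have distance at least $h$, and each point of $\Omega$ is within $\Lambda h$ of $\V$;
\item $L_e\leq\Lambda h$ for all $e\in\E$, and any $x,y\in\V$ are joined by a path of length at most $\Lambda|x-y|$.
\end{itemize}
Cartesian grids and shape-regular quasi-uniform triangulations are examples.

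One vertex $o\in\V$, the root, is a sink, and all other vertices are sources of random strength. Let $H$ be the Hilbert space of square integrable real random variables on some probability space, and let $\one\in H$ be the constant $1$. Thus $\langle X,\one\rangle$ is the mean of $X\in H$ and $\|X\|^2$ is its mean square. We set
\begin{equation}\label{S}
 S_x:=w_x\bigl(\one+\sigma f(x)\bigr)\quad\text{for }x\neq o,\qquad S_o:=-\sum_{x\neq o}S_x .
\end{equation}
Here $w_x\in[h^d/\Lambda,\Lambda h^d]$ are the mean strengths and $\sigma\geq0$ is the fluctuation amplitude. The random field $f:\Omega\to H$ is normalized by
\begin{equation}\label{f}
 \langle f(x),\one\rangle=0,\qquad \|f(x)\|\leq1,\qquad \|f(x)-f(y)\|\leq|x-y|.
\end{equation}
Deterministic conductivities $C=(C_e)_{e\in\E}$, $C_e\geq0$, induce random pressures $P$ and fluxes $Q$ through the Kirchhoff law
\begin{equation}\label{Kirchhoff}
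 Q_{xy}=C_{xy}\frac{P(x)-P(y)}{L_{xy}},\qquad \sum_{y:\,(x,y)\in\E}Q_{xy}=S_x\quad\text{for all }x\in\V .
\end{equation}
This system is solvable exactly if the \emph{support} $\{e:C_e>0\}$ connects all vertices. The energy is the mean pumping power plus the metabolic cost,
\begin{equation}\label{E}
 E[C]:=\sum_{e:\,C_e>0}\Bigl(\frac{\|Q_e\|^2}{C_e}+\frac\nu\gamma C_e^\gamma\Bigr)L_e ,
\end{equation}
with $E[C]:=\infty$ if \eqref{Kirchhoff} has no solution. We fix $\nu>0$ and $0<\gamma<1$. Blood vessels correspond to $\gamma=1/2$ \cite{Murray}, and values between $1/2$ and $1$ are used for leaves \cite{HuCai}. A \emph{loop} is a cycle in the support of $C$, and minimizers are always global.

For $\sigma=0$ every minimizer is a tree \cite{Banavar,AHN}, whereas real leaves are densely reticulated. Corson \cite{Corson} and Katifori, Sz\"oll\H{o}si and Magnasco \cite{KSM} proposed fluctuating loads as an explanation, and Hu and Cai \cite{HuCai} reported a transition from trees to loops at a critical fluctuation strength. These findings rest mainly on simulations. Corson, who used uncorrelated sources, asked for the effect of spatial correlations and for an estimate of the threshold. Correlated fluctuations were later simulated in \cite{RK}. The analytical results known to us concern a fixed graph: bifurcations of the adaptation dynamics \cite{MK}, the discontinuous appearance of a new loop \cite{KRW}, and the optimality of trees for loads of rank one \cite{Lonardi}. Limits of large graphs were derived for deterministic sources. Haskovec, Kreusser and Markowich \cite{HKM} treated planar square grids with $\gamma>1$ and conductivities bounded below, and named unstructured graphs as a challenge. For dense graphs see \cite{AH}. To our knowledge it was not known, for any $\gamma<1$, whether trees remain optimal for \eqref{S} with a fixed $\sigma>0$ as $h\to0$.

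We show that the answer is decided by the sign of $\beta$, where
\begin{equation}\label{ab}
 \alpha:=\frac{2\gamma}{1+\gamma}\in(0,1),\qquad \beta:=1-d(1-\alpha),\qquad\text{so that}\quad
 \beta>0\iff\gamma>\frac{d-1}{d+1}.
\end{equation}
Let $\sigma_c\in[0,\infty]$ be the infimum of the amplitudes for which some minimizer has a loop. Theorems \ref{thm:tree} and \ref{thm:loop} imply that, for every nonconstant $f\in C^1(\Omega;H)$ and all sufficiently fine meshes,
\begin{equation}\label{main}
 \sigma_c\geq\sigma_0\quad\text{if }\beta\leq0,\qquad\qquad
 \sigma_0h^\beta\leq\sigma_c\leq K_0h^\beta\quad\text{if }\beta>0,
\end{equation}
with $\sigma_0,K_0>0$ independent of $h$. If $\beta>0$ and $K_0h^\beta\leq\sigma\leq\frac12\sqrt{1-\alpha}$, we prove more. On compact subsets of $\{\nabla f\neq0\}$, every minimizer has a loop in every ball of radius $(h^\beta/\sigma)^\kappa$, for some $\kappa>0$. Moreover, the energy of every tree exceeds the minimum by a factor of at least $1+c\,\sigma^{1+d/\beta}$, so the advantage of loops survives the limit $h\to0$. For $\gamma=1/2$ the threshold is of order $h^{1/3}$ in the plane. Three dimensions are then exactly critical, $\beta=0$, and fall on the side of the trees.

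The exponent $\alpha=1-1/d$ is familiar from branched transport, where it separates finite from infinite irrigation cost \cite{Xia,BCM}. For its discrete counterpart see \cite{Colaiori}, and for vector-valued fluxes see \cite{MMST}. By \eqref{main}, it also decides the topology of the minimizers. The proof has three parts.
\begin{enumerate}
\item We establish a regularity theory for optimal trees with deterministic sources and general concave edge costs, valid for every sign of $\beta$ (Section \ref{sec:det}). Its main tool is the landscape function of Santambrogio \cite{San}, see also \cite{BS}.
\item Given any network, we select a tree by a penalized deterministic problem, and use its regularity to show that it has lower energy if $\sigma\leq\sigma_0\min\{1,h^\beta\}$ (Section \ref{sec:tree}). Selecting a regular competitor by penalization is an idea taken from \cite{CL}.
\item For $\beta>0$ we blow up a region without loops (Section \ref{sec:loop}). There the mean pressure $p$ and a component $u$ of the pressure fluctuation become continuous, since a jump would make a new edge profitable. The tree structure forces $\mathrm du=g\d p$, where $g$ is the corresponding component of $f$. Then $p$ depends on $g$ only, which is incompatible with a branching network. The obstruction resembles the one for horizontal H\"older surfaces in contact geometry \cite{Gromov}.
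\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation and an auxiliary Lemma}\label{sec:aux}

Unless stated otherwise, $c$ and $K$ are positive constants that depend only on $d,\gamma,\Lambda$ and may change from line to line. We write $a\lesssim a'$ for $a\leq Ka'$, and $\asymp$ for two-sided bounds. Balls $B_\rho(x)$ are closed. We put $w_o:=h^d$ and $w(X):=\sum_{x\in X\cap\V}w_x$. Then $w(B_\rho(x))\lesssim(\rho+h)^d$, and $w(B_\rho(x))\gtrsim\rho^d$ if $x\in\V$ and $\rho\lesssim1$.

A \emph{flow} is an antisymmetric function $F$ on oriented edges, with values in $\R$ or in $H$. With $\dv F(x):=\sum_yF_{xy}$ and $\Delta_eu:=u(x)-u(y)$ for $e=(x,y)$, we have
\[
 \sum_{e\in\E}\langle\Delta_eu,F_e\rangle=\sum_{x\in\V}\langle u(x),\dv F(x)\rangle .
\]
A flow $Q$ is \emph{admissible} if $\dv Q=S$. We define the subadditive functional
\[
 \M[F]:=\sum_{e\in\E}L_e\|F_e\|^\alpha ,
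\]
and write $\min\M$ for its minimum over admissible flows. The following reduction is standard, cf.\ \cite{Corson,AHN}.

\begin{lemma}\label{lem:flux}
Let $\nu_*:=(1+1/\gamma)\nu^{1/(1+\gamma)}$. If $Q$ is the flux induced by $C$, then $E[C]\geq\nu_*\M[Q]$. Both functionals attain their minima, and $\min E=\nu_*\min\M$. If $C$ minimizes $E$, then $Q$ minimizes $\M$ and has the same support as $C$.
\end{lemma}

\begin{proof}
Projection onto the span of the vectors $S_x$ does not increase $\M$, so $\min\M$ is attained by coercivity. By Thomson's principle, the flux \eqref{Kirchhoff} minimizes the right-hand side of \eqref{E} among admissible flows carried by the support of $C$. We may therefore minimize over $C$ and $Q$ independently. For fixed $Q$ the unique optimal choice is $C_e^{1+\gamma}=\|Q_e\|^2/\nu$, and it gives the value $\nu_*\M[Q]$.
\end{proof}

Let $T$ be a spanning tree, oriented towards $o$. We write $[x,y]$ for the path in $T$ between $x$ and $y$, $|[x,y]|$ for its length, and $x\wedge y$ for the first common vertex of $[x,o]$ and $[y,o]$. The \emph{basin} of $x\neq o$ is $T_x:=\{y:x\in[y,o]\}$, and its elements are \emph{upstream} of $x$. An \emph{antichain} is a set in which no vertex lies on the path from another one to $o$. We set
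\[
 q_x:=w(T_x),\qquad \bar f_x:=\frac1{q_x}\sum_{y\in T_x}w_yf(y),\qquad q_o:=\infty,\qquad \Gamma_t:=\{x:q_x\geq t\}.
\]
For the edge $e$ leaving $x$ we also write $q_e:=q_x$ and $\bar f_e:=\bar f_x$, and we put $q_e:=0$ for $e\notin T$. We refer to $q$ simply as the flux of $T$. The only admissible flow carried by $T$ is
\begin{equation}\label{QT}
 Q^T_e=q_e(\one+\sigma\bar f_e).
\end{equation}
Finally, $\pi_t(x)$ is the first vertex of $\Gamma_t$ on $[x,o]$, and $\lambda_t(x):=|[x,\pi_t(x)]|$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The deterministic setting}\label{sec:det}

In this section each edge has its own continuous cost $k_e:\R\to\R$, with $k_e(0)=0$ and
\begin{equation}\label{cost}
 \frac12\leq\frac{k_e'(t)}{L_e\,(|t|^\alpha)'}\leq2,\qquad \frac12\leq\frac{k_e''(t)}{L_e\,(|t|^\alpha)''}\leq2\qquad\text{for }t\neq0 .
\end{equation}
Reversing the edge replaces $k_e(t)$ by $k_e(-t)$, which preserves \eqref{cost}. Note that $k_e(t)\asymp L_e|t|^\alpha$ and $|k_e(s+t)-k_e(s)|\lesssim L_e|t|^\alpha$.

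We fix a minimizer of $\sum_ek_e(F_e)$ among real flows with $\dv F=w$ on $\V\setminus\{o\}$. Its support connects all vertices because $w>0$, and has no cycle by strict concavity. Hence the minimizer is the flux $q$ of a spanning tree $T$. Its landscape function is
\[
 z(x):=\sum_{e\in[x,o]}k_e'(q_e),\qquad\text{so that}\quad \Delta_ez\asymp L_eq_e^{\alpha-1}\quad\text{for }e\in T .
\]
We first describe the geometry of $T$. We then derive the estimate that controls the fluctuations in Section \ref{sec:tree}.

\subsection{Geometry of the optimal tree}

Let $Y$ be an antichain, let $0\leq t_y\leq q_y$ be finite numbers for $y\in Y$, and let $x\in\V$. Let $F$ be any flow that carries the amount $t_y$ from each $y\in Y$ to $x$, and let $G$ be the flow in $T$ that does the same. Then $G_e\leq q_e$ on $T$. Comparing $q$ with $q-G+F$ and using \eqref{cost}, we obtain
\begin{equation}\label{B}
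 \sum_{y\in Y}t_y\bigl(z(y)-z(x)\bigr)+c\sum_{e\in T}L_eq_e^{\alpha-2}(G_e)_+^2\leq K\M[F].
\end{equation}
For a single vertex $y\in\Gamma_t$ and a shortest path this reads
\begin{equation}\label{B1}
 z(y)-z(x)+c\,t\sum_{e\in[y,x\wedge y]}L_eq_e^{\alpha-2}\leq K|x-y|\,t^{\alpha-1}.
\end{equation}
Using \eqref{B1} in both directions gives, for $x,y\in\Gamma_t$,
\begin{equation}\label{B2}
 |z(x)-z(y)|\lesssim|x-y|\,t^{\alpha-1},\qquad \sum_{e\in[x,y]}L_eq_e^{\alpha-2}\lesssim|x-y|\,t^{\alpha-2}.
\end{equation}

For $\beta>0$, the continuum analogue of the next lemma follows from the H\"older continuity of $z$ \cite{San,BS}. We need an argument that also covers $\beta\leq0$.

\begin{lemma}\label{lem:Hack}
We have $\lambda_t(x)\lesssim t^{1/d}$ for all $x\in\V$ and $t>0$. In particular, $|[y,x]|\lesssim q_x^{1/d}$ for $y\in T_x$.
\end{lemma}

\begin{proof}
The number $A_*:=\sup_{x,t}\lambda_t(x)/t^{1/d}$ is finite, since $\lambda_t=0$ for $t\leq h^d/\Lambda$. Consider an oriented path in $T$ of length $\lambda>0$, starting at $x$, whose edges have flux in $[t,2t)$. Let $W$ be the basin of the starting vertex of its last edge, so that $w(W)<2t$. By \eqref{B1},
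\begin{equation}\label{H1}
 c\,\lambda\,t^{\alpha-1}\leq z(y)-z(x)+K|x-y|\,t^{\alpha-1}\qquad\text{for all }y\notin W .
\end{equation}
Let $\eps\in(0,1)$ and $\rho:=(A_*\eps^{1/d}+K_1)t^{1/d}$, with a large constant $K_1$. We claim that some $y\in B_{2\rho}(x)\setminus W$ satisfies
\begin{equation}\label{H2}
 z(y)-z(x)\leq K\bigl(\rho+\eps^{-1}t^{1/d}\bigr)t^{\alpha-1}.
\end{equation}
If $o\in B_{2\rho}(x)$, we take $y=o$. Otherwise $\rho\leq\sqrt d$, and $w(B_\rho(x)\setminus W)\gtrsim\rho^d$ by the choice of $K_1$. The map $\pi_{\eps t}$ sends the vertices of $B_\rho(x)\setminus W$ into $B_{2\rho}(x)\setminus W$. Cover $B_{2\rho}(x)$ by $K\rho^d/t$ cubes of side $t^{1/d}$. One of them contains the image of a set of weight at least $c_1t$.

Let $Y$ consist of those image points in this cube that are not upstream of another such point. Then $Y$ is an antichain in $\Gamma_{\eps t}$ with $\sum_Yq_y\geq c_1t$. We choose $t_y\in[0,q_y]$ with sum $c_1t$, at most $1+c_1/\eps$ of them nonzero. Collecting these amounts at one vertex of $Y$ and sending them on to $x$ defines a flow with $\M[F]\lesssim(\eps^{-1}t^{1/d}+\rho)t^\alpha$. Now \eqref{B} gives \eqref{H2} for some $y\in Y$.

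By \eqref{H1} and \eqref{H2}, $\lambda\lesssim(A_*\eps^{1/d}+\eps^{-1})t^{1/d}$. Summing over dyadic flux levels yields $A_*\leq K(A_*\eps^{1/d}+\eps^{-1})$, and we conclude by choosing $\eps$ small.
\end{proof}

\begin{lemma}\label{lem:anti}
An antichain $X\subset\Gamma_t$ contained in a ball of radius $t^{1/d}$ has at most $K$ elements.
\end{lemma}

\begin{proof}
We may assume that $o\notin X$ and that $t^{1/d}/h$ exceeds a large constant. For $x\in X$, the basin $T_x$ has weight $q_x$, so it contains a vertex at distance at least $c\,q_x^{1/d}$ from $x$. By Lemma \ref{lem:Hack}, for a small constant $\eps$, the path from this vertex enters $\Gamma_{\eps q_x}$ before it has covered half of that distance. Hence there is $x^*\in T_x\cap\Gamma_{\eps q_x}$ with $|[x^*,x]|\asymp t^{1/d}$.

Let $x,y\in X$ be distinct, with $q_x\leq q_y$. Then $x^*,y^*\in\Gamma_{\eps q_x}$. The path $[x^*,y^*]$ contains $[x^*,x]$, on which the flux is at most $q_x$. The second inequality in \eqref{B2} gives $|x^*-y^*|\gtrsim t^{1/d}$. All points $x^*$ lie in a ball of radius $Kt^{1/d}$, so their number is bounded.
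\end{proof}

\begin{lemma}\label{lem:merge}
{\rm(i)} For every ball $B$ of radius $\rho\geq h$ and every $t>0$,
\[
 h\sum_{x\in B,\ q_x\leq t}q_x\lesssim\rho\,(t+\rho^d).
\]
{\rm(ii)} There is $c_2>0$ such that $|[x,y]|\lesssim|x-y|$ whenever $x,y\in\Gamma_t$ and $|x-y|\leq c_2t^{1/d}$.
\end{lemma}

\begin{proof}
(i) For dyadic $s$ with $h^d\lesssim s\leq t$, consider the vertices of $B$ with flux in $[s,2s)$. The most upstream ones form an antichain, which by Lemma \ref{lem:anti} has at most $K(1+\rho^d/s)$ elements. So all these vertices lie on that many oriented paths with endpoints in $B$ and flux in $[s,2s)$. By \eqref{B2} and Lemma \ref{lem:Hack}, each such path has at most $K\min\{\rho,s^{1/d}\}/h$ vertices. It remains to sum $(s+\rho^d)\min\{\rho,s^{1/d}\}$ over $s$.

(ii) We may assume $x\neq y$, so that $h\leq c_2t^{1/d}$. Consider the edges of $[x,x\wedge y]$ that start within tree distance $t^{1/d}$ of $x$. Along this initial part the flux grows by the weights of its vertices, which add up to at most $Kh^{d-1}t^{1/d}\lesssim t$, and by side branches. The last vertices of the side branches form an antichain. By Lemma \ref{lem:anti}, at most $K$ of them have flux at least $t$, and at most $K(t/s)^{1/d}$ have flux in $[s,2s)$ for $s<t$. Since $d\geq2$, the branches of flux less than $t$ contribute at most $Kt$ altogether. Thus the initial part splits into at most $K$ \emph{stretches}, on each of which the flux varies by a bounded factor. The same holds for $y$.

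Place markers at $x$ and $y$, and repeatedly move the one with the smaller flux to the end of its stretch. By the second inequality in \eqref{B2}, the length of a move is at most $K$ times the current distance between the markers. The number of moves is bounded, so their total length is at most $K|x-y|$. For small $c_2$ this is less than $t^{1/d}$. Hence neither marker can use up its initial part before it reaches $x\wedge y$, and the markers meet there.
\end{proof}

\subsection{Potentials and circulations}

The next lemma is the only place in the proof of Theorem \ref{thm:tree} where the sign of $\beta$ matters.

\begin{lemma}\label{lem:pot}
Let $g$ be a $1$-Lipschitz map of the unit ball of $H$ into itself, and let $u(x):=\sum_{e\in[x,o]}g(\bar f_e)\,\Delta_ez$. Then
\[
 \|u(x)-u(y)\|\lesssim\max\{1,h^{-\beta}\}\,|x-y|\,t^{\alpha-1}\qquad\text{for all }t>0\text{ and }x,y\in\Gamma_t .
\]
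\end{lemma}

\begin{proof}
We may assume $h^d/\Lambda\leq t\leq w(\V)$. If $|x-y|\leq c_2t^{1/d}$, we apply Lemma \ref{lem:merge}(ii). Otherwise $|x-y|t^{\alpha-1}\gtrsim t^{\beta/d}$. By Lemma \ref{lem:Hack}, on $\Gamma_t$ we have
\[
 \|u\|\leq z\lesssim\sum_{s\text{ dyadic},\ t/2\leq s\leq w(\V)}s^{\beta/d}.
\]
The sum is at most $Kt^{\beta/d}$ if $\beta<0$, and at most $K\lesssim h^{-\beta}t^{\beta/d}$ if $\beta>0$. This settles both cases.

Let $\beta=0$, that is, $\alpha-1=-1/d$. Then $z\lesssim\log(K/t)\lesssim t^{\alpha-1}$ on $\Gamma_t$. For $e\in[x,o]$, Lemma \ref{lem:Hack} and \eqref{f} give $\|\bar f_e-f(x)\|\lesssim q_e^{1/d}$. Hence $\|u(x)-g(f(x))z(x)\|\lesssim|[x,o]|\lesssim1$, and likewise for $y$. Therefore
\[
 \|u(x)-u(y)\|\lesssim1+|z(x)-z(y)|+|x-y|\,z(y)\lesssim|x-y|\,t^{\alpha-1},
\]
where we used \eqref{B2}.
\end{proof}

We now estimate the pairing of such a potential with a circulation, restricted to edges where the circulation is small, by the cost of the circulation on the other edges. The proof is a Lipschitz truncation in the spirit of \cite{AF}, carried out at each flux level.

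\begin{proposition}\label{prop:dual}
Let $u:\V\to H$ satisfy $\|u(x)-u(y)\|\leq|x-y|\,t^{\alpha-1}$ for all $t>0$ and $x,y\in\Gamma_t$. Let $D$ be an $H$-valued flow with $\dv D=0$, and let $\K\subset T$ be a set of edges on which $\|D_e\|\leq q_e$. Then
\[
 \Bigl|\sum_{e\in\K}\langle\Delta_eu,D_e\rangle\Bigr|\lesssim\sum_{e\in\E\setminus\K}L_e\|D_e\|^\alpha .
\]
\end{proposition}

\begin{proof}
By Kirszbraun's theorem, $u|_{\Gamma_t}$ has a $t^{\alpha-1}$-Lipschitz extension $u_t:\R^d\to H$. We take $u_t$ constant if $\Gamma_t=\{o\}$. On $\V$ we have the finite sum $u-u(o)=\sum_t(u_t-u_{2t})$, where $t=2^ih^d/\Lambda$, $i\geq0$. The term $u_t-u_{2t}$ vanishes on $\Gamma_{2t}$. By Lemma \ref{lem:Hack}, it is therefore bounded by $Kt^{\alpha-1+1/d}$ within distance $2t^{1/d}$ of $\Omega$.

With a partition of unity we split this term, on $\Omega$, into functions $v:\R^d\to H$. Each $v$ is $a$-Lipschitz with $a=Kt^{\alpha-1}$, and vanishes on $\Gamma_{2t}$ and outside a ball $B$ of radius $t^{1/d}$. The balls have bounded overlap. Let $\E_B$ be the set of edges in $\E\setminus\K$ with an endpoint in $B$. Since $\sum_tt^{\alpha-1}\min\{t,s\}\lesssim s^\alpha$, it suffices to prove
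\begin{equation}\label{D1}
 \Bigl|\sum_{e\in\K}\langle\Delta_ev,D_e\rangle\Bigr|\lesssim a\sum_{e\in\E_B}L_e\min\{t,\|D_e\|\}.
\end{equation}

Let $J:=\{e\in\E_B:\|D_e\|>t\}$, and let $d_J$ be the path distance on $\V$ in which the edges of $J$ are given length zero. Put $Z:=\{x\in\V:v(x)=0\}$ and define $\psi:\V\to\R^d$ by
\[
 \psi_i(x):=\min_{y\in\V}\bigl(y_i+2d_J(x,y)\bigr),\qquad i=1,\dots,d .
\]
Let $\tilde v(x)$ be the projection of $v(\psi(x))$ onto the ball in $H$ with center $0$ and radius $2a\,d_J(x,Z)$. Then $\tilde v=0$ on $Z$, and $\|\tilde v(x)-\tilde v(y)\|\lesssim a\,d_J(x,y)$. In particular $\Delta_e\tilde v=0$ on $J$. As $\dv D=0$,
\begin{equation}\label{D2}
 \Bigl|\sum_{e\in\K}\langle\Delta_e\tilde v,D_e\rangle\Bigr|=\Bigl|\sum_{e\in\E_B\setminus J}\langle\Delta_e\tilde v,D_e\rangle\Bigr|\lesssim a\sum_{e\in\E_B\setminus J}L_e\|D_e\| .
\end{equation}

If $2d_J(x,y)\geq|x-y|$ for all $y\in\V$, then $\psi(x)=x$ and $\tilde v(x)=v(x)$. So each $x$ with $\tilde v(x)\neq v(x)$ admits a vertex $y$ with $d_J(x,y)<r/2$, where $r:=|x-y|\geq h$. Follow a $d_J$-shortest path from $x$ to $y$ until it reaches Euclidean distance $r$ from $x$. This shows that the edges of $J$ with an endpoint in $B_r(x)$ have total length at least $r/2$. By Vitali's covering lemma, $\{\tilde v\neq v\}$ is covered by balls of radii $3r_j$, where $r_j\geq h$ and $\sum_jr_j\leq4\sum_{e\in J}L_e$.

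The set $\{\tilde v\neq v\}$ is disjoint from $Z$, hence contained in $B\setminus\Gamma_{2t}$. So every edge of $\K$ that touches it has $\|D_e\|\leq q_e<2t$. We apply Lemma \ref{lem:merge}(i) in balls of radius $K\min\{r_j,t^{1/d}\}$ and obtain
\[
 \Bigl|\sum_{e\in\K}\langle\Delta_e(v-\tilde v),D_e\rangle\Bigr|\lesssim a\,t\sum_jr_j\lesssim a\,t\sum_{e\in J}L_e .
\]
Together with \eqref{D2}, this is \eqref{D1}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Fluctuating sources: the tree regime}\label{sec:tree}

We now compare an arbitrary admissible flow with a tree to which Section \ref{sec:det} applies. The tree is selected by means of the penalty
\[
 \phi(m,t):=(t-m)^2(m^2+t^2)^{\alpha/2-1},\qquad \phi(0,0):=0 .
\]
For a weight $\omega>0$, and for $q\geq0$ and $X\in H$, we set
\[
 \Psi_q(X):=\omega\,\phi(\langle X,\one\rangle,q)+\|X\|^\alpha-|\langle X,\one\rangle|^\alpha .
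\]
The following elementary facts are verified in the Appendix.

\begin{lemma}\label{lem:point}
There are $\omega,\theta,\theta'\in(0,1)$, depending only on $\alpha$, with the following properties.
\begin{itemize}
\item[(i)] For each $m\in\R$, the cost $t\mapsto L_e\bigl(|t|^\alpha+\omega\phi(m,t)-\omega\phi(m,0)\bigr)$ satisfies \eqref{cost}. Moreover, $|\partial_t\phi(m,q)|\lesssim q^{\alpha-2}|m-q|$ if $q>0$ and $|m-q|\leq q$.
\item[(ii)] $\nabla\Psi_1(\one)=0$, and $\nabla\Psi_1$ is $K$-Lipschitz on the ball of radius $\theta'$ around $\one$.
\item[(iii)] Let $X_0=q(\one+\xi)$ with $\xi\perp\one$ and $\|\xi\|\leq\theta'$. Then for all $D\in H$,
\[
 \Psi_q(X_0+D)-\Psi_q(X_0)\geq
 \begin{cases}
 c\|D\|^\alpha&\text{if }\|D\|\geq\theta q,\\
 q^{\alpha-1}\langle\nabla\Psi_1(\one+\xi),D\rangle+c\,q^{\alpha-2}\|D\|^2&\text{if }\|D\|<\theta q .
 \end{cases}
\]
\end{itemize}
\end{lemma}

With this we can prove the first main result.

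\begin{theorem}\label{thm:tree}
Let $d\geq2$ and $0<\gamma<1$. There is $\sigma_0=\sigma_0(d,\gamma,\Lambda)>0$ such that, for every mesh and all sources \eqref{S}--\eqref{f} with
\[
 \sigma\leq\sigma_0\min\{1,h^\beta\},
\]
the support of every minimizer of \eqref{E} is a spanning tree. For $\gamma\leq(d-1)/(d+1)$ the condition is simply $\sigma\leq\sigma_0$.
\end{theorem}

\begin{proof}
Let $Q$ be an admissible flow, and let $m_e:=\langle Q_e,\one\rangle$ be its mean. Let $T$, $q$ and $z$ be the objects of Section \ref{sec:det} for the costs of Lemma \ref{lem:point}(i) with $m=m_e$. The flow $m$ competes with $q$ in that problem, so
\[
 \M[q]+\omega\sum_eL_e\phi(m_e,q_e)\leq\M[m].
\]
With $Q^T$ from \eqref{QT}, this inequality is equivalent to
\begin{equation}\label{T1}
 \M[Q]-\M[Q^T]\geq\sum_eL_e\bigl(\Psi_{q_e}(Q_e)-\Psi_{q_e}(Q^T_e)\bigr).
\end{equation}
Put $D:=Q-Q^T$, so that $\dv D=0$. Let $\K:=\{e\in T:\|D_e\|<\theta q_e\}$ and
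\[
 \mathcal D:=\sum_{e\in\K}L_eq_e^{\alpha-2}\|D_e\|^2+\sum_{e\in\E\setminus\K}L_e\|D_e\|^\alpha .
\]
Assume $\sigma\leq\theta'$. By Lemma \ref{lem:point}(ii), we can write $\nabla\Psi_1(\one+\sigma\xi)=K_2\sigma\alpha\,g(\xi)$ for $\|\xi\|\leq1$, with a constant $K_2$ and a map $g$ as in Lemma \ref{lem:pot}. Then \eqref{T1} and Lemma \ref{lem:point}(iii) give
\[
 \M[Q]-\M[Q^T]\geq c\,\mathcal D+K_2\sigma\sum_{e\in\K}\alpha L_eq_e^{\alpha-1}\langle g(\bar f_e),D_e\rangle .
\]
For $e\in\K$, Lemma \ref{lem:point}(i) yields
\[
 |\Delta_ez-\alpha L_eq_e^{\alpha-1}|=\omega L_e|\partial_t\phi(m_e,q_e)|\lesssim L_eq_e^{\alpha-2}\|D_e\| .
\]
Hence the last sum differs by at most $K\mathcal D$ from $\sum_{e\in\K}\langle\Delta_eu,D_e\rangle$, where $u$ is the potential of Lemma \ref{lem:pot}. That lemma and Proposition \ref{prop:dual} now imply
\[
 \M[Q]-\M[Q^T]\geq\bigl(c-K\sigma\max\{1,h^{-\beta}\}\bigr)\mathcal D .
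\]
For small $\sigma_0$ the bracket is positive. If $Q$ minimizes $\M$, it follows that $\mathcal D=0$, that is, $Q=Q^T$. Lemma \ref{lem:flux} completes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Fluctuating sources: the loop regime ($\beta>0$)}\label{sec:loop}

Throughout this section we assume
\[
 \beta>0,\qquad 0<\sigma\leq\sigma_1:=\tfrac12\sqrt{1-\alpha},
\]
and we put $b:=2/(1-\alpha)$ and $A:=3bd(b+3)$. Note that $\beta<1$ and $1+d\alpha=d+\beta$. We first show that a ball without loops contains a smaller ball that is served only by trees hanging off the rest of the network. We then prove that such a ball cannot exist in a network that is close to optimal.

\subsection{Pressure estimates}

We use the usual dyadic construction \cite{Xia}. Let $\mu$ be a real or $H$-valued function on $\V$ with sum zero, supported in a ball of radius $\rho\geq h/2$, and with $\|\mu_x\|\lesssim h^d$ at all vertices but one. Then
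\begin{equation}\label{irr}
 \mu=\dv F\quad\text{for a flow with}\quad\M[F]\lesssim\rho^{d+\beta}.
\end{equation}
Indeed, collect the sources successively in dyadic cubes, and finally at the exceptional vertex. The cubes of side $s$ cost at most $K(\rho/s)^ds^{1+d\alpha}=K\rho^ds^\beta$. In particular, $\min\M\lesssim1$.

Let $Q$ be an admissible flow. We regard its support as an electrical network with resistances $r_e:=L_e\|Q_e\|^{\alpha-2}$. We call $Q$ \emph{stationary} if there is $P:\V\to H$ with $P(o)=0$ and $\Delta_eP=r_eQ_e$ on the support. Flows on trees are stationary. So are minimizers of $\M$, by variation along cycles.

Let $\G(x,y)=\G(y,x)\geq0$ be the Green function of the network grounded at $o$. The electrical current with real sources $\mu$, balanced at $o$, has dissipation $\sum_{x,y}\mu_x\G(x,y)\mu_y$. For stationary $Q$ we have $P(x)=\sum_y\G(x,y)S_y$, and hence
\begin{equation}\label{p}
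 p(x):=\langle P(x),\one\rangle=\sum_y\G(x,y)w_y,\qquad \|P(x)\|\leq2p(x).
\end{equation}

Delete from the support, repeatedly, all vertices of degree one other than $o$. What remains is the \emph{core}, and the deleted vertices and edges are \emph{pendant}. They form trees attached to the core. For pendant $x$, let $a(x)$ be the core vertex to which its tree is attached. The symbols $T_x$, $q_x$ and $\bar f_x$ keep their meaning. From now on $\Gamma_t$ is the set of pendant vertices with $q_x\geq t$, and $\lambda_t(x)$ is the length of the part of $[x,a(x)]$ with flux less than $t$. Formula \eqref{QT} holds on pendant edges, so that there
\begin{equation}\label{pend}
 \Delta_ep\asymp L_eq_e^{\alpha-1},\qquad \Delta_eP=(\one+\sigma\bar f_e)\,\Delta_ep .
\end{equation}

\begin{lemma}\label{lem:comp}
Let $Q$ be stationary with $\M[Q]\leq\min\M+\eta$. Let $F$ be a real flow, $\mu:=\dv F$, and let $G$ be the electrical current with divergence $\mu$. Then for all $v\in H$,
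\[
 \alpha\sum_x\mu_x\langle P(x),v\rangle\leq\|v\|^2\sum_er_eG_e^2+\|v\|^\alpha\M[F]+\eta .
\]
If $v=\one$, the pendant edges with $G_e\leq q_e/2$ may be omitted from the sum on the right.
\end{lemma}

\begin{proof}
We compare $Q$ with $Q-Gv+Fv$. Concavity of $s\mapsto s^{\alpha/2}$ gives
\[
 L_e\|Q_e-G_ev\|^\alpha\leq L_e\|Q_e\|^\alpha-\alpha G_e\langle\Delta_eP,v\rangle+\tfrac\alpha2\|v\|^2r_eG_e^2 ,
\]
and we sum by parts. On a pendant edge, $\|Q_e-G_e\one\|^2=(q_e-G_e)^2+s^2$ with $0\leq s\leq\sigma_1q_e$. The function $t\mapsto(t^2+s^2)^{\alpha/2}$ is concave for $t\geq s/\sqrt{1-\alpha}$, hence for $t\geq q_e/2$. So the quadratic term is not needed there.
\end{proof}

\begin{lemma}\label{lem:sup}
If $Q$ minimizes $\M$, then $p\lesssim1$ on $\V$.
\end{lemma}

\begin{proof}
Let $p$ attain its maximum $p_*$ at $x$. For $\rho=h/2,h,2h,\dots$, let $m_\rho$ be the restriction of $w$ to $B_\rho(x)$, normalized to total mass one. Thus $m_{h/2}=\delta_x$. We stop at the first $\rho\geq1$, and for this $\rho$ we replace $m_{2\rho}$ by $\delta_o$.

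By \eqref{p}, the current from $m_\rho$ to $o$ has dissipation at most $K\rho^{-d}p_*$. Hence the current with divergence $\mu:=\rho^d(m_\rho-m_{2\rho})$ has dissipation at most $K\rho^dp_*$. Lemma \ref{lem:comp} with $v=\eps\rho^\beta\one$ and \eqref{irr} give
\[
 \sum_y(m_\rho-m_{2\rho})(y)\,p(y)\leq K\bigl(\eps\rho^\beta p_*+\eps^{\alpha-1}\rho^{\alpha\beta}\bigr).
\]
Summing over $\rho$, we get $p_*\leq K(\eps p_*+\eps^{\alpha-1})$, and we choose $\eps$ small.
\end{proof}

\subsection{Regions without loops}

We call a ball $B_R$ of radius $R$ a \emph{pendant ball} if all its vertices $x$ are pendant and satisfy $\G(a(x),a(x))\leq R^{-b}$. If the support is a tree, the core is $\{o\}$ and every ball not containing $o$ is pendant.

\begin{lemma}\label{lem:ball}
Let $r\leq c$, $R:=r^{b+2}$ and $h\leq R$. If the support of a minimizer $Q$ of $\M$ has no cycle inside a ball $B_r\subset\Omega$, then $B_r$ contains a pendant ball of radius $R$.
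\end{lemma}

\begin{proof}
Put $s:=r/20$ and choose $B_{5s}(x_0)\subset B_r\setminus\{o\}$. By intrinsic distance we mean the length of a shortest path in the support. Let $\mathcal N$ be a maximal set of vertices in $B_{4s}(x_0)$ with mutual intrinsic distances at least $s$. We claim that
\begin{equation}\label{net}
 \#\mathcal N\lesssim s^{-1/(1-\alpha)}.
\end{equation}
For $y\in\mathcal N$ and $k\Lambda h<s/2$, let $X_k$ be the set of vertices within $k$ steps of $y$ in the support. Let $I_k$ be the sum of $L_e\|Q_e\|^\alpha$ over the edges inside $X_k$, and $\Phi_k$ the sum of $\|Q_e\|$ over the edges leaving $X_k$. Since $o\notin X_k$, we have $\Phi_k\geq w(X_k)\gtrsim h^d$. On the support, $L_e\|Q_e\|^\alpha=\langle\Delta_eP,Q_e\rangle$. Summation by parts and Lemma \ref{lem:sup} therefore give $I_k\lesssim w(X_k)+\Phi_k\lesssim\Phi_k$. Consequently,
\[
 I_{k+1}\geq I_k+h\Phi_k^\alpha\geq I_k+c\,hI_k^\alpha,\qquad I_1\gtrsim h^{1+d\alpha}\geq h^{1/(1-\alpha)},
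\]
where we used $(1+d\alpha)(1-\alpha)=1-\alpha\beta$. It follows that $I_{k+1}^{1-\alpha}\geq I_k^{1-\alpha}+ch$, so $I_k\gtrsim s^{1/(1-\alpha)}$ for the largest permitted $k$. The sets $X_k$ of different $y\in\mathcal N$ are disjoint and $\M[Q]\lesssim1$. This proves \eqref{net}.

Let $x\in B_s(x_0)$ be a core vertex. Every core vertex other than $o$ has at least two neighbors in the core. We can thus walk from $x$ in two different directions, without backtracking, for a length between $2s$ and $3s$. Both endpoints are at intrinsic distance less than $s$ from $\mathcal N$. All paths involved lie in $B_r$, where the support is a forest. Hence $x$ lies on the path in this forest between two points of $\mathcal N$, and that path has length at most $8s$.

By \eqref{net} there are at most $Kr^{-b}$ such paths. Their $2R$-neighborhoods have total volume at most $Kr^{1-b}R^{d-1}\leq Kr^{d+1}$. For small $r$, some ball $B_{2R}\subset B_s(x_0)$ therefore contains no core vertex.

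Let $x$ be a vertex of the concentric ball $B_R$, and let $q$ be the flux on the last edge of $[x,a(x)]$. This path has length at least $R$, so $Rq^{\alpha-1}\lesssim p(x)\lesssim1$ by \eqref{pend}. Moreover, $\G(a(x),y)=\G(a(x),a(x))$ for all $y$ in the trees attached to $a(x)$. Now \eqref{p} gives $\G(a(x),a(x))\leq p(a(x))/q\lesssim R^{-b/2}$, which is at most $R^{-b}$ for small $r$.
\end{proof}

\subsection{Blow-up of a pendant ball}

\begin{proposition}\label{prop:blow}
Let $f\in C^1(\Omega;H)$, and let $U\subset\Omega$ be a compact set on which $\nabla f\neq0$. There is $R_0=R_0(d,\gamma,\Lambda,f,U)>0$ with the following property. Suppose that
\[
 R\leq R_0,\qquad h\leq\ell:=(\sigma R^A)^{1/\beta},
\]
and that the stationary flow $Q$ has a pendant ball $B_R\subset U$. Then $\M[Q]>\min\M+\ell^{d+\beta}$.
\end{proposition}

\begin{proof}
Suppose there is a sequence of counterexamples with $R\to0$. We suppress its index, pass to subsequences freely, and write $o(1)$ for terms that vanish along it. Note that $\M[Q]\lesssim1$. The balls $B_{R/2}$, $B_{R/3}$, $B_{R/4}$ are concentric with $B_R$. We introduce the scales
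\[
 t_0:=R^{(b+1)d},\qquad\rho:=R^{(b+3)d},\qquad\tau:=\ell^d,\qquad\text{so that}\quad\ell\leq\ell^\beta\leq\ell^\beta/\sigma=\rho^{3b}.
\]
If $\mu$ is supported in $B_R$, then on the core the current with divergence $\mu$ is a superposition of currents from the points $a(x)$ to $o$. Hence
\begin{equation}\label{core}
 \sum_{e\text{ in the core}}r_eG_e^2\leq R^{-b}\Bigl(\sum_x|\mu_x|\Bigr)^2 .
\end{equation}
The argument has five steps.

\smallskip\noindent
\textbf{Step 1: H\"older bound for the mean pressure.} We adapt the argument of \cite{San}. Let $x\in B_{R/2}$ be a vertex, let $\ell\leq s\leq R^b$, and let $y$ minimize $p$ in $B_s(x)$. We apply Lemma \ref{lem:comp} with $v=\one$ to a flow \eqref{irr} that moves half of the weight of each vertex of $B_s(x)$ to $y$. Then $G_e\leq q_e/2$ on all pendant edges. The right-hand side of \eqref{core} is at most $KR^{-b}s^{2d}\leq Ks^{d+\beta}$. Thus
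\[
 \sum_{x'\in B_s(x)}w_{x'}\bigl(p(x')-p(y)\bigr)\lesssim s^{d+\beta},
\]
and so $\min_{B_{s/2}(x)}p\leq\min_{B_s(x)}p+Ks^\beta$. By iteration,
\begin{equation}\label{min}
 \min_{B_\ell(x)}p\leq\min_{B_s(x)}p+Ks^\beta .
\end{equation}
If $x\in\Gamma_\tau$, then moving the amount $\tau/2$ from $x$ gives in the same way $p(x)\leq\min_{B_\ell(x)}p+K\ell^\beta$. Therefore
\begin{equation}\label{Hol}
 |p(x)-p(y)|\lesssim(|x-y|+\ell)^\beta\qquad\text{for }x,y\in\Gamma_\tau\cap B_{R/2},\ |x-y|\leq R^b .
\end{equation}

Let $x'$ be a minimum point of $p$ in $B_\ell(x)$, or let $x'=x$ if $x\in\Gamma_\tau$. Let $\tau\leq t\leq t_0$ and $s:=K_1t^{1/d}$, with a constant $K_1\geq\Lambda$. If $\lambda_t(x')\geq s$, then by \eqref{pend} the pressure $p$ drops by $c\,s\,t^{\alpha-1}$ along the path from $x'$ within $B_{3s}(x)$. By \eqref{min} this forces $K_1^{1-\beta}\lesssim1$, which is false for large $K_1$. We conclude that every point of $B_{R/3}$ is within $K\ell$ of $\Gamma_\tau$, and that
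\begin{equation}\label{Hack2}
 \lambda_t(x)\lesssim t^{1/d}\qquad\text{for }x\in\Gamma_\tau\cap B_{R/2},\ \tau\leq t\leq t_0 .
\end{equation}

Let now $x\in B_{R/3}$ with $\tau\leq q_x\leq t_0$. By \eqref{Hack2}, a path in $\Gamma_\tau$ that ends at $x$ cannot be traced upstream for a length greater than $Kq_x^{1/d}$. Hence
\begin{equation}\label{basin}
 |y-x|\leq\lambda_\tau(y)+Kq_x^{1/d}\qquad\text{for }y\in T_x .
\end{equation}
The first term is small on average:
\begin{equation}\label{light}
 \sum_{y\text{ pendant}}w_y\lambda_\tau(y)=\sum_{e\text{ pendant},\ q_e<\tau}L_eq_e\leq\tau^{1-\alpha}\M[Q]\lesssim\tau^{2/b}.
\end{equation}

\smallskip\noindent
\textbf{Step 2: Choice of the center.} We claim that
\begin{equation}\label{len}
 h\,\#(\Gamma_{s^d}\cap B_{R/3})\lesssim R^ds^{1-d}\qquad\text{for }\ell\leq s\leq R^dt_0 .
\end{equation}
For $\tau\leq t\leq t_0/2$, let $X_t$ be the set of vertices in $B_{R/3}$ with flux in $[t,2t)$. By \eqref{basin} and \eqref{light}, the union of their basins has weight at most $K(R^d+\tau^{2/b}/R)\lesssim R^d$. By \eqref{Hack2}, each oriented path contains at most $Kt^{1/d}/h$ vertices of $X_t$. Thus $ht\,\#X_t\leq h\sum_{X_t}q_x\lesssim R^dt^{1/d}$. We sum over $t=2^is^d$. The vertices of flux at least $t_0/2$ add at most $Kt_0^{-\alpha}\M[Q]\lesssim R^d/s$, and \eqref{len} follows.

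By averaging \eqref{len} over centers, with weights $(1+k^2)^{-1}$, we find $x_1\in B_{R/4}$ such that
\begin{equation}\label{len2}
 h\,\#\bigl(\Gamma_{(2^{-k}\rho)^d}\cap B_\rho(x_1)\bigr)\lesssim(1+k^2)\,2^{k(d-1)}\rho
\end{equation}
for all integers $k$ with $\ell\leq2^{-k}\rho\leq R^dt_0$. Every fixed $k\in\mathbb Z$ eventually lies in this range. The path from a vertex of $B_{\rho/2}(x_1)$ has at least $c\rho/h$ vertices in $B_\rho(x_1)$. Taking for $-k$ a large constant, we obtain
\begin{equation}\label{qmax}
 q_x\lesssim\rho^d\qquad\text{for all vertices }x\in B_{\rho/2}(x_1).
\end{equation}

\smallskip\noindent
\textbf{Step 3: Rescaling.} We may assume $x_1\to x_*\in U$. Fix a unit vector $v\perp\one$ such that $g:=\langle f,v\rangle$ has $n:=\nabla g(x_*)\neq0$.

Let $x,y\in\Gamma_\tau\cap B_{R/2}$ with $|x-y|\lesssim\ell$. By \eqref{Hack2} and \eqref{core}, the unit current from $x$ to $y$ has dissipation at most
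\[
 K\bigl(\tau^{1/d+\alpha-2}+t_0^{-2}\M[Q]+R^{-b}\bigr)\lesssim\ell^{\beta-d}.
\]
Lemma \ref{lem:comp}, with a unit flow along a shortest path and the vectors $\pm\tau v$, gives
\begin{equation}\label{jump}
 |\langle P(x)-P(y),v\rangle|\lesssim\ell^\beta .
\end{equation}

From now on we use the coordinate $(x-x_1)/\rho$, and $B_s$ denotes the ball of radius $s$ around the new origin. We set
\[
 \hat q:=\frac q{\rho^d},\qquad \hat p:=\frac{p-p_1}{\rho^\beta},\qquad \hat g:=\frac{g-g(x_1)}\rho,\qquad \hat u:=\frac{\sigma^{-1}\langle P,v\rangle-g(x_1)\,p}{\rho^{1+\beta}},
\]
where $p_1$ is the value of $p$ at some point of $X:=\Gamma_\tau\cap B_{1/2}$. Then $\hat g(x)\to n\cdot x$ uniformly on $B_1$. Every point of $B_{1/3}$ is within $\eps:=K\ell/\rho=o(1)$ of $X$. By \eqref{Hol} and the Arzel\`a--Ascoli argument, there is $\zeta\in C^{0,\beta}(B_{1/3})$ with $\sup_{X\cap B_{1/3}}|\hat p-\zeta|\to0$. By \eqref{Hol} and \eqref{jump},
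\begin{equation}\label{jump2}
 |\hat u(x)-\hat u(y)|\lesssim\frac{\ell^\beta}{\sigma\rho^{1+\beta}}=o(1)\qquad\text{for }x,y\in X,\ |x-y|\leq3\eps .
\end{equation}

On the edge $e$ leaving $x\in X$, the identity in \eqref{pend} reads
\begin{equation}\label{contact}
 \Delta_e\hat u=\bigl(\hat g(x)+\chi_x\bigr)\Delta_e\hat p,\qquad \chi_x:=\rho^{-1}\langle\bar f_x-f(x),v\rangle .
\end{equation}
If $q_x\geq\tau^{1/b}$, then \eqref{basin} and \eqref{light} give $\|\bar f_x-f(x)\|\lesssim\tau^{2/b}/q_x+q_x^{1/d}\lesssim q_x^{1/d}$, that is, $|\chi_x|\lesssim\hat q_x^{1/d}$. Along an oriented path in $X$, the edges with flux below $\tau^{1/b}$ carry a drop of $p$ of at most $K\ell^{\beta/b}\leq K\rho^3$, by \eqref{Hack2}. Since $|\chi_x|\leq2/\rho$, their total contribution to $\sum\chi_x\Delta_e\hat p$ is $o(1)$.

\smallskip\noindent
\textbf{Step 4: The limit depends only on $n\cdot x$.} Fix a large $k$, and put $\delta:=2^{-k}$ and $j:=\lceil\delta\rho/h\rceil$. Sort the vertices $y\in B_{1/3}$ with $\hat q_y\geq\delta^d$ into $j$ classes, according to the number of edges of $[y,a(y)]$ modulo $j$. By \eqref{len2} and \eqref{qmax}, and since $d-1-\beta>0$, one class $Y$ satisfies
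\begin{equation}\label{Y}
 \sum_{y\in Y}\hat q_y^{\beta/d}\lesssim\frac1\delta\sum_{-K\leq i\leq k}(1+i^2)\,2^{i(d-1-\beta)}\lesssim k^2\delta^{\beta-d}.
\end{equation}
In particular, $\#Y$ stays bounded along the sequence.

The \emph{cell} of $y\in Y$ is the set of $x\in X\cap B_{1/4}$ for which $y$ is the first vertex of $Y$ on $[x,a(x)]$. By \eqref{Hack2}, the cells partition $X\cap B_{1/4}$, and $[x,y]$ has rescaled length at most $K\delta$ for $x$ in the cell of $y$. We sum \eqref{contact} along $[x,y]$, with $\hat g(x)+\chi_x$ replaced by $\hat g(y)$. Up to $o(1)$, the error is at most $K\delta^{1+\beta}$ on the edges with $\hat q<\delta^d$, by \eqref{Hack2}. On the remaining edges it is at most $K\hat q^{1/d+\alpha-1}\leq K\hat q_y^{\beta/d}$ per unit length. Hence, for $x,x'$ in the cell of $y$,
\begin{equation}\label{cell}
 \bigl|\hat u(x')-\hat u(x)-\hat g(y)\bigl(\hat p(x')-\hat p(x)\bigr)\bigr|\lesssim\delta\,\hat q_y^{\beta/d}+o(1).
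\end{equation}

Let $\Pi\subset B_{1/5}$ be a closed polygon. Mark points on $\Pi$, including its corners, with spacing at most $\eps$, and assign to each of them a point of $X$ within distance $\eps$. We traverse each side through these points as follows. From the current point, jump to the last point of this side that lies in the same cell, and then step to the next point, if there is one. Each cell is used at most once per side, so the number of jumps and steps is bounded along the sequence.

Let $\xi_i\in\Pi$ be the marked points at which the jumps start. They partition $\Pi$ with mesh at most $K\delta$. The increments of $\hat u$ around $\Pi$ add up to zero. We use \eqref{cell} for the jumps and \eqref{jump2} for the steps. We also replace $\hat g(y)$ by $n\cdot\xi_i$ and $\hat p$ by $\zeta$, at a cost of $K\delta^{1+\beta}+o(1)$ per jump. This gives
\[
 \Bigl|\sum_i(n\cdot\xi_i)\bigl(\zeta(\xi_{i+1})-\zeta(\xi_i)\bigr)\Bigr|\lesssim\sum_{y\in Y,\ \operatorname{dist}(y,\Pi)\leq K\delta}\delta\,\hat q_y^{\beta/d}+o(1).
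\]
After summation by parts, the sum on the left is a Riemann sum for $-\oint_\Pi\zeta\,n\cdot\mathrm d\xi$, with error at most $K_\Pi\delta^\beta$.

We apply this to all translates $\Pi+z$, $z\in B_{1/10}$, of a polygon $\Pi\subset B_{1/10}$. The $o(1)$ terms are uniform in $z$. A given $y$ is within $K\delta$ of $\Pi+z$ only for a set of $z$ of measure at most $K_\Pi\delta^{d-1}$. By \eqref{Y},
\[
 \int_{B_{1/10}}\Bigl|\oint_{\Pi+z}\zeta\,n\cdot\mathrm d\xi\Bigr|\d z\leq K_\Pi\,k^2\,2^{-k\beta}+o(1).
\]
We pass to the limit along the sequence and then let $k\to\infty$. By continuity in $z$, the field $\zeta n$ has zero circulation around every polygon in $B_{1/10}$. It is thus the gradient of a $C^1$ function, which is constant in the directions orthogonal to $n$. Hence $\zeta(\xi)=\zeta_0(n\cdot\xi)$ in the interior of $B_{1/10}$, for a continuous function $\zeta_0$.

\smallskip\noindent
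\textbf{Step 5: Contradiction.} Let $\xi\in B_{1/10}$ and let $s>0$ be small. Take points of $X$ converging to $\xi$ and follow their paths until they leave $B_s(\xi)$. If eventually $\hat q\leq M$ in $B_s(\xi)$, then \eqref{pend} gives in the limit
\begin{equation}\label{desc}
 \min_{B_s(\xi)}\zeta\leq\zeta(\xi)-c\,M^{\alpha-1}s .
\end{equation}
By \eqref{qmax} this always applies with $M=K$. So $\zeta_0$ has no local minimum. A continuous function on an interval with this property is monotone on at most two complementary subintervals. Consequently, $\zeta$ is differentiable almost everywhere in $B_{1/10}$.

On the other hand, we may assume that for each $k\geq1$ the sets of vertices $\{x\in B_{1/3}:\hat q_x\geq2^{-kd}\}$ converge in the Hausdorff sense to a compact, possibly empty, set $Z_k$. The path from such a vertex $x$ has at least $c\,s\rho/h$ vertices in $B_s(x)$, for $s<1/2$. By \eqref{len2}, $Z_k$ is therefore covered by $K_k/s$ balls of radius $3s$. As $d\geq2$, it is a null set. If $\xi\notin\bigcup_kZ_k$, then for each $k$ the bound \eqref{desc} holds with $M=2^{-kd}$ for all small $s$. Since $\alpha<1$, the function $\zeta$ is not differentiable at $\xi$. This is a contradiction.
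\end{proof}

\subsection{Density of loops and suboptimality of trees}

Our second main result now follows quickly.

\begin{theorem}\label{thm:loop}
Let $d\geq2$ and $(d-1)/(d+1)<\gamma<1$. Let $f\in C^1(\Omega;H)$ satisfy \eqref{f}, and let $U\subset\Omega$ be a compact set with nonempty interior on which $\nabla f\neq0$. There are $\kappa=\kappa(d,\gamma)>0$ and constants $K_0,c_0>0$, depending on $d,\gamma,\Lambda,f,U$, such that the following holds for every mesh and all sources \eqref{S} with
\[
 K_0h^\beta\leq\sigma\leq\tfrac12\sqrt{1-\alpha}.
\]
\begin{itemize}
\item[(i)] Every minimizer of \eqref{E} has a loop inside every ball of radius $(h^\beta/\sigma)^\kappa$ contained in $U$. In particular, it has at least $c_0(\sigma h^{-\beta})^{\kappa d}$ disjoint loops.
\item[(ii)] Every $C$ whose support is a tree satisfies $E[C]\geq(1+c_0\,\sigma^{1+d/\beta})\min E$.
\end{itemize}
\end{theorem}

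\begin{proof}
Take $R_0$ from Proposition \ref{prop:blow}. We decrease it so that Lemma \ref{lem:ball} applies for $r\leq r_0:=R_0^{1/(b+2)}$ and so that $U$ contains two disjoint balls of radius $r_0$. Put $K_0:=R_0^{-A}$ and $\kappa:=1/(A(b+2))$.

For (i), let $r:=(h^\beta/\sigma)^\kappa$ and $R:=r^{b+2}$. Then $R\leq R_0$ and $h=(\sigma R^A)^{1/\beta}\leq R$. Suppose that a ball of radius $r$ in $U$ contains no loop of some minimizer. By Lemmas \ref{lem:flux} and \ref{lem:ball}, the flux of this minimizer has a pendant ball of radius $R$ in $U$. As this flux minimizes $\M$, we have a contradiction to Proposition \ref{prop:blow}.

For (ii), we may assume that the tree is spanning. Its flux $Q$ is stationary, and $U$ contains a ball of radius $R_0$ that avoids $o$ and is thus pendant. Since $h\leq(\sigma R_0^A)^{1/\beta}$, Proposition \ref{prop:blow} gives
\[
 \M[Q]>\min\M+(\sigma R_0^A)^{1+d/\beta}.
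\]
The claim follows from Lemma \ref{lem:flux} and $\min\M\lesssim1$.
\end{proof}

Every nonconstant $f\in C^1(\Omega;H)$ admits a set $U$ as above. Theorems \ref{thm:tree} and \ref{thm:loop} therefore prove \eqref{main}.

\begin{remark}
The assumption that $f$ is nonconstant is necessary. For constant $f$ all sources are multiples of one random variable, the problem reduces to the deterministic one, and the minimizers are trees for every $\sigma$.
\end{remark}

\begin{remark}
The critical exponent and the order $h^\beta$ of the threshold are sharp, while $\kappa$ and the power of $\sigma$ in Theorem \ref{thm:loop}(ii) have not been optimized. The theorems concern weak fluctuations and global minimizers. They make no assertion about large $\sigma$, about the size of individual loops, or about the local minimizers reached by the adaptation dynamics of \cite{HuCai}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
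\section{Appendix}\label{sec:App}

It remains to verify Lemma \ref{lem:point}.

\subsection{The penalized costs}
The function $\phi$ is homogeneous of degree $\alpha$ and smooth on $\R^2\setminus\{0\}$. Hence
\[
 |\partial_t^i\phi(m,t)|\lesssim(m^2+t^2)^{(\alpha-i)/2}\leq|t|^{\alpha-i},\qquad i=1,2,
\]
and \eqref{cost} holds for small $\omega$, which we now fix. Since $\phi(-m,-t)=\phi(m,t)$, the costs do not depend on the orientation of the edges. The second assertion of (i) follows from homogeneity and $\partial_t\phi(1,1)=0$.

\subsection{Convexity near the mean flux}
Write $X=(1+s)\one+X^\perp$ with $X^\perp\perp\one$. Near $\one$, $\Psi_1(X)$ is a smooth function of the two real variables $s$ and $\|X^\perp\|^2$. Its derivatives are therefore bounded independently of $H$, and
\[
 \Psi_1(X)=2^{\alpha/2-1}\omega s^2+\tfrac\alpha2\|X^\perp\|^2+O(\|X-\one\|^3).
\]
So $\nabla\Psi_1(\one)=0$, and there is $\theta\in(0,1/4)$ such that $c\leq\nabla^2\Psi_1\leq K$ on the ball of radius $2\theta$ around $\one$. For $\theta'\leq\theta/2$ this gives (ii). It also gives the second case of (iii), because $\Psi_q(qX)=q^\alpha\Psi_1(X)$.

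\subsection{Growth away from the mean flux}
The quantity $\Psi_q(X)$ is a continuous, nonnegative, $\alpha$-homogeneous function of the three real variables $q$, $\langle X,\one\rangle$ and $\|X^\perp\|$. It vanishes only for $X=q\one$. By compactness,
\[
 \Psi_q(X)\gtrsim(q+\|X\|)^\alpha\qquad\text{whenever }\|X-q\one\|\geq\theta q/2 .
\]
If $\|D\|\geq\theta q$ and $\theta'\leq\theta/2$, this applies to $X=X_0+D$ and yields $\Psi_q(X_0+D)\gtrsim q^\alpha+\|D\|^\alpha$. Finally,
\[
 \Psi_q(X_0)=q^\alpha\bigl((1+\|\xi\|^2)^{\alpha/2}-1\bigr)\leq(\theta')^2q^\alpha .
\]
For small $\theta'$ we obtain the first case of (iii).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
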